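\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=72pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the Buterus--G\"otze--Hille bound]
{A short proof of the Buterus--G\"otze--Hille bound on small values of
indefinite diagonal quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
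Let $Q$ be a real, non-singular, indefinite diagonal quadratic form in
$d\ge5$ variables. Buterus, G\"otze and Hille proved that $|Q[m]|<1$ has a
non-zero integral solution which, up to a slowly growing factor, is as small
as the zeros that Schlickewei's theorem provides for integral forms of the
same signature and height. We give a short, self-contained proof for all
signatures, with a slightly smaller growth factor. Three direct integral
estimates, governed by a single threshold, replace the dyadic localization,
the iterated coupling argument and the tables of signatures of the original
proof.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $Q[m]=q_1m_1^2+\ldots+q_dm_d^2$ have $r\ge1$ positive and
$s\ge1$ negative real coefficients, where $d=r+s\ge5$. Davenport and Heilbronn
\cite{DH46} showed that $|Q[m]|<\eps$ has a solution $m\in\Z^d\setminus\{0\}$
for every $\eps>0$. This paper concerns the size of the least solution. After
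multiplying $Q$ by a constant, we may take $\eps=1$ and $r\ge s$.

\subsection{The Results of Birch--Davenport and Buterus--G\"otze--Hille}
For $d=5$ and $|q_j|\ge1$, Birch and Davenport \cite{BD58a} found a solution
with $\sum|q_j|m_j^2\ll_\delta|q_1\cdots q_5|^{1+\delta}$ for any $\delta>0$.
They did so by transferring a Cassels-type bound for zeros of integral forms
\cite{Cas55,BD58b} to real coefficients. Schlickewei \cite{Sch85} later showed
that integral forms with large rational isotropic subspaces have much smaller
zeros. In terms of the signature, his exponent is
\begin{equation}\label{eq:beta}
 2\beta=\begin{cases}
  r/s&\text{if } r\ge s+3,\\
  (s+2)/(s-1)&\text{if } r=s+1\text{ or } r=s+2,\\
  (s+1)/(s-2)&\text{if } r=s.
 \end{cases}
\end{equation}
Buterus, G\"otze and Hille \cite{BGH22} carried this exponent over to real
diagonal forms.

\subsection{Main Result: Schlickewei's Exponent for Real Coefficients}
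We shall prove their theorem in the following form.

\begin{theorem}\label{th:main}
Let $Q$ be as above, suppose that $q:=\max_j|q_j|\ge e^e$, and put
$B=q^{1+2\beta}$. Then there is an $m\in\Z^d\setminus\{0\}$ such that
\[
 |Q[m]|<1\qquad\text{and}\qquad
 |q_1|m_1^2+\ldots+|q_d|m_d^2\ll_d B^{1+\frac{20d}{\log\log B}}.
\]
\end{theorem}

This contains \cite[Theorem 1.3]{BGH22}, which has $20d^2$ in place of $20d$.
For fixed $Q$ and $\eps\to0$ it gives non-zero solutions of $|Q[m]|<\eps$ of
length at most $\eps^{-\beta-o(1)}$. Besides Fourier inversion and Poisson
summation, the proof quotes only Dirichlet's approximation theorem,
Minkowski's convex body theorem, Meyer's theorem and Wigert's divisor bound.

\subsection{Related Results and Sources of the Method}
For non-diagonal forms in $d\ge5$ variables, solubility follows from Margulis'
proof of the Oppenheim conjecture \cite{Mar89} together with Meyer's theorem.
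Effective bounds, with exponents larger than \eqref{eq:beta}, are given in
\cite{BGHM22}. We know of no earlier proof with the exponent \eqref{eq:beta}
other than that of \cite{BGH22}.

Our argument stays within the framework of \cite{BD58a} and takes three ideas
from it. The first is that the rational approximants to two of the numbers
$q_j\alpha$ are either few or in a fixed ratio. The second is that
approximants in a fixed ratio can be counted by the divisor function. The
third is to bound their common factors using small zeros of an integral form.
The idea of applying Schlickewei's bound to the restriction to a subset of the
coordinates is due to \cite{BGH22}. Gaussian weights are used as in
\cite{Got04,BGHM22}, and our kernel is a crude minorant of Beurling--Selberg
type, see \cite{Vaa85}. Section~\ref{sec:rational} is due to Schlickewei and
is included for completeness.

\subsection{Sketch of Proof: A Single Threshold}
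By passing to a sublattice we arrange that all $|q_j|$ are comparable to $q$,
that $d=2w+3$, and that each sign occurs at least $w$ times. The signature
then enters through $w$ alone. If there is no solution of squared length up to
about $L$, then a product of $d$ normalized theta series has mass $\gg1/L$
away from the origin.

Write $L=T^{w+3}$, and call a factor \emph{large} at a given point if its
standard majorant exceeds $1/T$ there. At each point one of the following
holds.
\begin{enumerate}
 \item At least $w$ factors are not large. Here we use a fourth moment
 (Lemma~\ref{lem:J1}).
 \item The approximants of two large factors are not in a certain fixed ratio.
 Here we count points of a planar lattice (Corollary~\ref{cor:J2}).
 \item Fewer than $w$ factors are not large, and the approximants of the large
 ones are in fixed ratios. These approximants define an isotropic rational
 form, and we use Schlickewei's bound (Lemma~\ref{lem:J3}).
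\end{enumerate}
Up to divisor functions, each case contributes $\ll qT^{-w}/L$. Hence $L$ is
at most about $q^{1+3/w}$, which gives the theorem.

In \cite{BGH22} all $d$ coordinates are eventually shown to be coupled, that
is, to have approximants in fixed ratios. This takes three rounds of
iteration, each with a comparison of exponents for all signatures. The new
point here is that, with the threshold $1/T$, the factors which are not large
never have to be coupled. We also build the approximation errors into the norm
in Schlickewei's bound. This makes the estimate in case (3) directly
integrable.

\section{Fourier Analysis and a Fourth Moment}

\noindent We write $e(t)=\exp(2\pi\iu t)$, $|\cdot|$ for the Euclidean norm and
$\tau$ for the divisor function. Implied constants depend on $d$ only, and $L$
is large in terms of $d$. Until Section~\ref{sec:proof} we work under the
following hypothesis.

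\begin{assumption}\label{ass}
Let $w\ge1$ be an integer, $d=2w+3$ and $1\le q\le L/4$. Let
$Q[m]=q\sum_{j=1}^d\lambda_jm_j^2$, where $1/4\le|\lambda_j|\le1$ and each sign
occurs at least $w$ times among the $\lambda_j$. Suppose that no $m\in\Z^d$
satisfies
\[
 |Q[m]|<1\qquad\text{and}\qquad0<|m|^2\le dL\log L.
\]
\end{assumption}

We put
\[
 T=L^{1/(w+3)},\qquad D=\max_{n\le L^2}\tau(n),\qquad
 S(\xi)=L^{-1/2}\sum_{m\in\Z}\exp(-\pi m^2/L)\,e(\xi m^2).
\]
Powers of $2$ show that $\log L\le D$. Our aim is to prove
$T^w\ll qD^{2d+4}$.

\subsection{The Theta Series and Its Approximants}

\begin{lemma}\label{lem:theta}
If $x,y$ are coprime integers with $1\le y\le L^{1/2}$, and
$|y\rho|\le4L^{-1/2}$, then
\[
 |S(x/y+\rho)|\ll y^{-1/2}(1+L|\rho|)^{-1/2}.
\]
Moreover, $S(t/L)\to(1-2\iu t)^{-1/2}$ as $L\to\infty$, uniformly for bounded
$t$.
\end{lemma}

\begin{proof}
Put $\zeta=1-2\iu L\rho$. Poisson summation in each residue class modulo $y$
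gives
\[
 S(x/y+\rho)=\frac1{y\zeta^{1/2}}\sum_{n\in\Z}G_n
 \exp\Big(-\frac{\pi Ln^2}{y^2\zeta}\Big),\qquad
 G_n=\sum_{a\bmod y}e\Big(\frac{xa^2+na}y\Big).
\]
By differencing, $|G_n|^2\le y\,\#\{h\bmod y:y\mid2h\}\le2y$. The real part of
$L/(y^2\zeta)$ is $L/(y^2+4L^2y^2\rho^2)\ge1/65$, so the first claim follows.
For the second take $x=0$, $y=1$, $\rho=t/L$. The sum over $n\ne0$ then tends
to zero.
\end{proof}

Let $\calJ=(4L^{-1/2},2q]$. For $\alpha\in\calJ$ and each $j$, Dirichlet's
theorem provides a reduced fraction $p_j=x_j/y_j$ with
\[
 \lambda_j\alpha=p_j+\rho_j,\qquad1\le y_j\le L^{1/2},\qquad
 |y_j\rho_j|\le L^{-1/2}.
\]
We choose the one with least denominator, and define the following functions
of $\alpha$:
\[
 z_j=1+L|\rho_j|,\qquad f_j=(y_jz_j)^{-1/2}\le1,\qquad F=f_1\cdots f_d.
\]
Thus $|S(\lambda_j\alpha)|\ll f_j$. Since $|\rho_j|<|\lambda_j|\alpha$, the
fraction $p_j$ has the sign of $\lambda_j$, and for all $i,j$ we have
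\begin{equation}\label{eq:size}
 0<|p_j|\le2\alpha\le4q,\qquad 0<|x_i|y_j\le4qy_iy_j\le L^2.
\end{equation}
We shall estimate integrals by splitting $\calJ$ according to the values of
some of the $p_j$. On each piece we use the bound
\begin{equation}\label{eq:arc}
 \int_\R(1+L|\lambda_j\alpha-p|)^{-\kappa}\dif\alpha\ll L^{-1}
 \qquad(p\in\R,\ \kappa\ge5/4).
\end{equation}

\subsection{Counting with a Minorant}

\begin{lemma}\label{lem:lower}
Under Assumption~\ref{ass} we have $\int_\calJ F\dif\alpha\gg L^{-1}$.
\end{lemma}

\begin{proof}
With $\sigma(t)=\sin(\pi t)/(\pi t)$, let
\[
 \psi(t)=(1-t^2)\sigma(t)^4=\sigma(t)^4-\pi^{-2}\sigma(t)^2\sin^2(\pi t).
\]
Then $\psi\le1$, and $\psi(t)\le0$ for $|t|\ge1$. The Fourier transform of
$\sigma^2$ is $\max(1-|\alpha|,0)$. Hence $K=\widehat\psi$ is real, even,
continuous and supported in $[-2,2]$, and $K(0)\ge2/3-\pi^{-2}>0$. By Fourier
inversion,
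\begin{equation}\label{eq:count}
 \int_{-2q}^{2q}K(\alpha/q)\prod_{j=1}^dS(\lambda_j\alpha)\dif\alpha
 =qL^{-d/2}\sum_{m\in\Z^d}\exp(-\pi|m|^2/L)\,\psi(Q[m]).
\end{equation}
By assumption, no term with $0<|m|^2\le dL\log L$ is positive. The other terms
add up to at most $1+L^{-d}\sum_m\exp(-|m|^2/L)\ll1$. As $q\le L$ and $d\ge5$,
the real number \eqref{eq:count} is therefore bounded from above by
$O(L^{-3/2})$. The range $|\alpha|\in\calJ$ contributes
$O(\int_\calJ F\dif\alpha)$. So it suffices to show that the contribution of
$|\alpha|\le4L^{-1/2}$, which is real by symmetry, is positive and $\gg1/L$.

In this range put $\alpha=t/L$. By Lemma~\ref{lem:theta} with $x/y=0/1$, the
integrand is $O((1+|t|)^{-d/2})$, and for bounded $t$ it equals
$K(0)\varphi(t)+o(1)$, where $\varphi(t)=\prod_j(1-2\iu\lambda_jt)^{-1/2}$.
Both statements are uniform in $q$ and the $\lambda_j$. The contribution is
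thus
\[
 L^{-1}\Big(K(0)\int_\R\varphi(t)\dif t+o(1)\Big).
\]
Now $\varphi(t)$ is the expectation of $e(tZ)$, where $Z=\sum\lambda_jX_j^2$
and the $X_j$ are independent with density $\exp(-\pi x^2)$. Since $\varphi$ is
integrable, Fourier inversion gives
\[
 \int_\R\varphi(t)\dif t=\lim_{\eps\to0}\frac{\mathbb P(|Z|<\eps)}{2\eps}.
\]
This limit is $\gg1$. Indeed, let $\lambda_1>0>\lambda_2$, say. If
$d\le X_2\le d+1$ and $|X_j|\le1$ for $j\ge3$, then
$1\le-\sum_{j\ge2}\lambda_jX_j^2\ll1$. Hence $|Z|<\eps$ for all $X_1$ in an
interval of length $\gg\eps$, which lies in a bounded range.
\end{proof}

\subsection{Points with Many Small Factors}
For $\alpha\in\calJ$ let
\[
 I(\alpha)=\{j:f_j(\alpha)>1/T\}.
\]
Let $\calJ_1$ be the set of $\alpha\in\calJ$ for which at least $w$ indices lie
outside $I(\alpha)$.

\begin{lemma}\label{lem:J1}
We have $\int_{\calJ_1}F\dif\alpha\ll qT^{-w}DL^{-1}$.
\end{lemma}

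\begin{proof}
On $\calJ_1$ we bound $w$ of the factors by $1/T$. There remain $w+3\ge4$
factors, so $F\le T^{-w}\sum_jf_j^4$. By \eqref{eq:size}, $p_j$ takes $O(qy)$
values with denominator $y$. Hence \eqref{eq:arc} gives
\[
 \int_\calJ f_j^4\dif\alpha\ll\sum_{y\le L^{1/2}}\frac{qy}{y^2L}
 \ll\frac{qD}L.\qedhere
\]
\end{proof}

\section{Coupling via a Mean-Value Estimate}

\noindent The next lemma is an integrated form of the dichotomy in
\cite[Lemma 14]{BD58a}.

\begin{lemma}\label{lem:pair}
For any $i\ne j$ there is a number $c_{ij}$, independent of $\alpha$, such that
\[
 \int_{\{\alpha\in\calJ\,:\,p_j/p_i\ne c_{ij}\}}f_i^4f_j^4\dif\alpha
 \ll qD^3L^{-2}.
\]
\end{lemma}

\begin{proof}
Consider the planar lattice $\Gamma$ formed by the points
\[
 \gamma(X,Y)=\big(X/(4q),\,L(\lambda_jX-\lambda_iY)\big),\qquad X,Y\in\Z.
\]
Its determinant is at least $L/(16q)$. Let $\gamma_0=\gamma(X_0,Y_0)$ be a
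shortest non-zero vector. Put $c_{ij}=Y_0/X_0$ if $X_0\ne0$, and $c_{ij}=0$
otherwise.

Fix values of $p_i,p_j$ with $p_j/p_i\ne c_{ij}$, and set $X=x_iy_j$,
$Y=x_jy_i$. Then $Y/X=p_j/p_i$, so $\gamma(X,Y)\notin\R\gamma_0$. We have
\[
 \Delta:=1+L|\lambda_jp_i-\lambda_ip_j|
 =1+L|\lambda_i\rho_j-\lambda_j\rho_i|\le2\max(z_i,z_j),
\]
and $y_iy_j\Delta=y_iy_j+L|\lambda_jX-\lambda_iY|\ge|\gamma(X,Y)|$ by
\eqref{eq:size}. Therefore
\[
 f_i^4f_j^4=(y_iy_jz_iz_j)^{-2}\le4|\gamma(X,Y)|^{-2}(z_i^{-2}+z_j^{-2}).
\]
By \eqref{eq:arc}, these values of $p_i,p_j$ contribute
$\ll L^{-1}|\gamma(X,Y)|^{-2}$ to the integral. Since $0<|X|,|Y|\le L^2$, at
most $4L^4$ lattice points occur, and each arises from at most
$\tau(|X|)\tau(|Y|)\le D^2$ pairs $(p_i,p_j)$.

List the points that occur as $\gamma_1,\gamma_2,\ldots$ in order of length.
The vectors $\gamma_0,\gamma_\nu$ are linearly independent, so every point of
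the plane is within $|\gamma_\nu|$ of $\Gamma$. The Voronoi cells of
$\gamma_1,\ldots,\gamma_\nu$ thus lie in the disc of radius $2|\gamma_\nu|$
about the origin, whence $\nu\det\Gamma\le4\pi|\gamma_\nu|^2$. It follows that
the integral is
\[
 \ll\frac{D^2}L\sum_{\nu\le4L^4}\frac q{L\nu}\ll\frac{qD^3}{L^2}.\qedhere
\]
\end{proof}

Put $c_{ii}=1$, and let $i=i(\alpha)$ be the first index for which
$f_i(\alpha)$ is maximal. Let $\calJ_2$ be the set of $\alpha\in\calJ$ such
that $p_j/p_i\ne c_{ij}$ for some $j\in I(\alpha)$.

\begin{corollary}\label{cor:J2}
We have $\int_{\calJ_2}F\dif\alpha\ll qT^{-w}D^3L^{-1}$.
\end{corollary}

\begin{proof}
For such $\alpha$, $i$ and $j$ we have
$F\le f_i^{d-1}f_j\le f_i^4f_j\le T^3f_i^4f_j^4$. Sum Lemma~\ref{lem:pair}
over all pairs $i\ne j$, and note that $T^3/L=T^{-w}$.
\end{proof}

\section{The Integral Case: Schlickewei's Bound with Weights}
\label{sec:rational}

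\noindent The following is a special case of Satz~2 and the Hilfssatz of
\cite{Sch85}. We prove it by the known argument with an isotropic lattice of
least determinant, compare \cite{Sch85,SS87}.

\begin{proposition}[Schlickewei]\label{prop:sch}
Let $h\ge1$ and $N\ge2h+3$ be integers. Let $a_1,\ldots,a_N$ be non-zero
integers, at least $h$ of each sign, and let $g_j\ge|a_j|$ be real numbers.
Then there is an $n\in\Z^N\setminus\{0\}$ with
\[
 \sum_ja_jn_j^2=0\qquad\text{and}\qquad
 \Big(\sum_jg_jn_j^2\Big)^h\ll_Ng_1\cdots g_N.
\]
\end{proposition}

\begin{proof}
Put $A(x,y)=\sum a_jx_jy_j$ and $A[x]=A(x,x)$. In this proof lengths,
orthogonality and determinants refer to the norm $\|x\|^2=\sum g_jx_j^2$. Thus
$|A(x,y)|\le\|x\|\,\|y\|$, and $\Z^N$ has determinant
$V=(g_1\cdots g_N)^{1/2}$.

By Meyer's theorem \cite[Ch.~IV, \S3.2]{Ser73}, a non-singular indefinite
rational form in at least five variables has a non-trivial rational zero, and
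so splits off a hyperbolic plane over $\Q$. Starting from $A$, this can be
done $h$ times. Hence the largest rank $\nu$ of a sublattice of $\Z^N$ on
which $A$ vanishes satisfies $h\le\nu<N$. Among such sublattices of rank $\nu$
choose $U$ with least determinant. Then $U$ is primitive, so the projection of
$\Z^N$ to the orthogonal complement of $U$ is a lattice of determinant
$V/\det U$. By Minkowski's theorem, some $b\in\Z^N$ has a projection
$b^*\ne0$ with
\begin{equation}\label{eq:mink}
 \|b^*\|^{N-\nu}\ll_NV/\det U.
\end{equation}

The lattice $\Lambda=U+\Z b$ has determinant $\|b^*\|\det U$. Define a linear
form $\ell$ on its real span by
\[
 \ell(x+tb^*)=A(2x+tb^*,b^*)\qquad(x\in\R U,\ t\in\R).
\]
It has norm at most $2\|b^*\|$, and $A[x+tb^*]=t\,\ell(x+tb^*)$. In particular
$\ell$ agrees with $A[\,\cdot\,]$ on the coset $U+b$. This coset generates
$\Lambda$, so $\ell$ is integer-valued on $\Lambda$. Also $\ell\ne0$, by the
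maximality of $\nu$. Hence $U'=\Lambda\cap\ker\ell$ is a lattice of rank $\nu$
on which $A$ vanishes, and every point of $\Lambda\setminus U'$ has distance at
least $1/(2\|b^*\|)$ from $\ker\ell$. Consequently
\[
 \det U\le\det U'\le2\|b^*\|\det\Lambda=2\|b^*\|^2\det U.
\]
So $\|b^*\|^2\ge1/2$, and \eqref{eq:mink} yields $\det U\ll_NV$. Minkowski's
theorem now gives a non-zero $n\in U$ with $\|n\|^\nu\ll_NV$. As $\|n\|\ge1$
and $h\le\nu$, the claim follows.
\end{proof}

\section{Counting the Coupled Approximants}

\noindent For $\alpha\in\calJ\setminus\calJ_1$ write $I=I(\alpha)$ and
\[
 u=\gcd(x_j:j\in I),\qquad v=\gcd(y_j:j\in I).
\]
Note that $\#I\ge w+4\ge5$. We first show that large common factors $u,v$
force $F$ to be small.

\begin{lemma}\label{lem:point}
Under Assumption~\ref{ass} we have, for all $\alpha\in\calJ\setminus\calJ_1$,
\[
 F\ll\frac{qT^{-w}}{uv}\prod_{j\in I}z_j^{-1/4}.
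\]
\end{lemma}

\begin{proof}
Let $k<w$ be the number of indices outside $I$, and let $h=w-k$. Then
$\#I=h+w+3\ge2h+3$, and each sign occurs at least $h$ times among the $x_j$
with $j\in I$. Apply Proposition~\ref{prop:sch} with
\[
 a_j=\frac{x_jy_j}{uv},\qquad g_j=\frac{2\alpha y_j^2z_j}{uv}\qquad(j\in I),
\]
where $g_j\ge|a_j|$ holds by \eqref{eq:size}. From the resulting zero $n$
define $m\in\Z^d\setminus\{0\}$ by $m_j=y_jn_j/v$ for $j\in I$ and $m_j=0$
otherwise. Put $M=\sum z_jm_j^2$. Since
$\sum g_jn_j^2=2\alpha vM/u\ge\alpha M/(uv)$, the proposition gives
\begin{equation}\label{eq:M}
 M^h\ll\Big(\frac\alpha{uv}\Big)^{w+3}\prod_{j\in I}y_j^2z_j.
\end{equation}
On the other hand $\sum p_jm_j^2=(u/v)\sum a_jn_j^2=0$, so
\[
 |Q[m]|=\frac q\alpha\Big|\sum_j\rho_jm_j^2\Big|\le\frac{qM}{\alpha L}.
\]
If $M<\alpha L/q$, then $|Q[m]|<1$ and $|m|^2\le M<2L$, contrary to
Assumption~\ref{ass}. Hence $M\ge\alpha L/q$. We insert this in \eqref{eq:M}
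and use $\alpha\le2q$ to get
\[
 (uv)^{w+3}\ll\alpha^{w+3-h}q^hL^{-h}\prod_{j\in I}y_j^2z_j
 \ll(qT^{-h})^{w+3}\prod_{j\in I}y_j^2z_j.
\]
As $w+3\ge4$, it follows that $uv\ll qT^{-h}\prod_{j\in I}y_j^{1/2}z_j^{1/4}$.
Multiplying by $F\le T^{-k}\prod_{j\in I}(y_jz_j)^{-1/2}$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:J3}
Let $\calJ_3=\calJ\setminus(\calJ_1\cup\calJ_2)$. Under Assumption~\ref{ass}
we have
\[
 \int_{\calJ_3}F\dif\alpha\ll qT^{-w}D^{2d+4}L^{-1}.
\]
\end{lemma}

\begin{proof}
Split $\calJ_3$ into $O(1)$ non-empty sets on which $i(\alpha)$ and
$I(\alpha)$ are constant, and let $\calG$ be one of them. Since $\#I\ge5$, we
have $\prod_{j\in I}z_j^{-1/4}\le\sum_{j\in I}z_j^{-5/4}$. By
Lemma~\ref{lem:point} and \eqref{eq:arc}, each value of the vector
$p=(p_j)_{j\in I}$ therefore contributes $\ll qT^{-w}/(uvL)$ to
$\int_\calG F\dif\alpha$.

We count the values of $p$ with given $u,v$. Fix one value
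$p^0=(x_j^0/y_j^0)_{j\in I}$ taken on $\calG$. Since $p_j=c_{ij}p_i$ on $\calG$
for all $j\in I$, and the signs are fixed, every value has the form
$p=(a/b)p^0$ with coprime integers $a,b>0$. From $bx_jy_j^0=ay_jx_j^0$ we get
$a\mid x_jy_j^0$ and $b\mid y_jx_j^0$ for all $j\in I$. Hence
\[
 a\ \Big|\ u\prod_{j\in I}y_j^0\qquad\text{and}\qquad
 b\ \Big|\ v\prod_{j\in I}|x_j^0|.
\]
By \eqref{eq:size}, each of $u$, $v$, $y_j^0$, $|x_j^0|$ lies in $[1,L^2]$.
Since $\tau$ is submultiplicative, at most $D^{2d+2}$ values of $p$ belong to
a given pair $(u,v)$. The lemma now follows from
$\sum_{u,v\le L^2}(uv)^{-1}\ll D^2$.
\end{proof}

\section{Proof of Theorem 1.1: Choice of the Parameters}\label{sec:proof}

\noindent We compare Lemma~\ref{lem:lower} with Lemma~\ref{lem:J1},
Corollary~\ref{cor:J2} and Lemma~\ref{lem:J3}. This shows that
Assumption~\ref{ass} implies $T^w\ll qD^{2d+4}\le qD^{3d}$. Raising this to
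the power $1+3/w\le4$ gives
\begin{equation}\label{eq:final}
 L\ll q^{1+3/w}D^{12d}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $Q$, $d$ and $q$ now be as in the theorem. In the three cases of
\eqref{eq:beta} put $w=s$, $s-1$ and $s-2$ respectively. Then
\[
 1\le w\le s\le r,\qquad2w+3\le d,\qquad1+3/w\le2\beta.
\]
Keep $2w+3$ of the variables, with at least $w$ coefficients of each sign, and
set the others equal to zero. In the variables kept, substitute
$m_j=2^{t_j}m_j'$, where the integer $t_j\ge0$ is chosen so that
$q/4<4^{t_j}|q_j|\le q$. This gives a form $Q'$ of the shape required in
Assumption~\ref{ass}, with
\[
 Q[m]=Q'[m']\qquad\text{and}\qquad\sum_j|q_j|m_j^2\le q|m'|^2.
\]

Put $E=B^{1/\log\log B}$ and $L=q^{2\beta}E^{19d}$. Suppose first that
$q\ge q_*$, where $q_*$ is sufficiently large in terms of $d$. Then
$4q\le L\le B$ and $\log L\le E$. Wigert's theorem \cite[Theorem 317]{HW08}
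states that $\tau(n)\le n^{(\log2+o(1))/\log\log n}$ as $n\to\infty$. Since
$2\log2<3/2$, it gives $D\le E^{3/2}$. If Assumption~\ref{ass} held for $Q'$,
which has at most $d$ variables, then \eqref{eq:final} would yield
\[
 L\ll q^{2\beta}E^{18d}=L/E.
\]
This is false for large $q_*$. Hence there is a non-zero integral $m'$ with
$|Q'[m']|<1$ and $|m'|^2\le dL\log L$. The corresponding $m$ satisfies
$|Q[m]|<1$ and
\[
 \sum_j|q_j|m_j^2\le dqL\log L\le dBE^{20d},
\]
as required.

If $q<q_*$, we apply the case just proved to $(q_*/q)Q$. This gives a non-zero
solution of $|Q[m]|<1$ with $\sum|q_j|m_j^2\ll_d1$.
\end{proof}

\begin{thebibliography}{BGHM22}
\small

\bibitem[BD58a]{BD58a} B.~J. Birch and H.~Davenport, \emph{On a theorem of
Davenport and Heilbronn}, Acta Math. \textbf{100} (1958), 259--279.

\bibitem[BD58b]{BD58b} B.~J. Birch and H.~Davenport, \emph{Quadratic equations
in several variables}, Proc. Cambridge Philos. Soc. \textbf{54} (1958),
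135--138.

\bibitem[BGH22]{BGH22} P.~Buterus, F.~G\"otze and T.~Hille, \emph{On small
values of indefinite diagonal quadratic forms at integer points in at least
five variables}, Trans. Amer. Math. Soc. Ser.~B \textbf{9} (2022);
arXiv:1810.11898.

\bibitem[BGHM22]{BGHM22} P.~Buterus, F.~G\"otze, T.~Hille and G.~Margulis,
\emph{Distribution of values of quadratic forms at integral points}, Invent.
Math. \textbf{227} (2022); arXiv:1004.5123.

\bibitem[Cas55]{Cas55} J.~W.~S. Cassels, \emph{Bounds for the least solutions
of homogeneous quadratic equations}, Proc. Cambridge Philos. Soc. \textbf{51}
(1955), 262--264.

\bibitem[DH46]{DH46} H.~Davenport and H.~Heilbronn, \emph{On indefinite
quadratic forms in five variables}, J. London Math. Soc. \textbf{21} (1946),
185--193.

\bibitem[G\"ot04]{Got04} F.~G\"otze, \emph{Lattice point problems and values
of quadratic forms}, Invent. Math. \textbf{157} (2004), 195--226.

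\bibitem[HW08]{HW08} G.~H. Hardy and E.~M. Wright, \emph{An Introduction to
the Theory of Numbers}, 6th ed., Oxford University Press, 2008.

\bibitem[Mar89]{Mar89} G.~A. Margulis, \emph{Discrete subgroups and ergodic
theory}, in: Number Theory, Trace Formulas and Discrete Groups (Oslo, 1987),
Academic Press, 1989, 377--398.

\bibitem[Sch85]{Sch85} H.~P. Schlickewei, \emph{Kleine Nullstellen homogener
quadratischer Gleichungen}, Monatsh. Math. \textbf{100} (1985), 35--45.

\bibitem[Ser73]{Ser73} J.-P. Serre, \emph{A Course in Arithmetic}, Springer,
1973.

\bibitem[SS87]{SS87} H.~P. Schlickewei and W.~M. Schmidt, \emph{Quadratic
geometry of numbers}, Trans. Amer. Math. Soc. \textbf{301} (1987), 679--690.

\bibitem[Vaa85]{Vaa85} J.~D. Vaaler, \emph{Some extremal functions in Fourier
analysis}, Bull. Amer. Math. Soc. \textbf{12} (1985), 183--216.

\end{thebibliography}

\end{document}
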